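\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathcal R}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\reals}{\mathbb R}
\newcommand{\opT}{\mathsf T}
\newcommand{\opH}{\mathsf H}
\newcommand{\vx}{\mathbf x}
\newcommand{\va}{\mathbf a}

\begin{document}

\title{Identification via the Broadcast Channel\\ under the Maximum-Error Criterion}
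\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identification capacity region of the general two-receiver broadcast channel is determined under the maximum-error criterion. It equals Ahlswede's common-randomness region, and a strong converse holds. It can be strictly smaller than the average-error region of Bracher and Lapidoth. The capacity region is also determined when only one receiver is held to the maximum-error criterion. In particular, the whole average-error region remains achievable if that receiver is the one with the smaller rate. The converse rests on a new covering theorem for the output distributions of a memoryless channel. The same theorem shows that the average-error capacity formula does not extend to three receivers.
\end{abstract}

\section{Introduction}

In identification (ID) via a channel \cite{AD89}, the receiver does not decode the message. It tests whether the message equals one that interests it, and the encoder does not know which one that is. With a stochastic encoder, $n$ uses of a discrete memoryless channel (DMC) support about $\exp(e^{nC})$ messages, where $C$ is the Shannon capacity \cite{AD89,HV92}.

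On a broadcast channel (BC) with marginal channels $W_\Y$ and $W_\Z$, the encoder sends one ID message to each of two receivers. The error probabilities of a receiver then depend on the message for the other receiver. The \emph{average-error criterion} averages over that message, and the \emph{maximum-error criterion} takes its worst value. Bracher and Lapidoth \cite[Theorem~10]{BL} proved that if both receivers use the average-error criterion, then the capacity region is
\[
\C=\bigcup_P\bigl\{(R_\Y,R_\Z)\in[0,\infty)^2:\ R_\Y\le I(P,W_\Y),\ R_\Z\le I(P,W_\Z)\bigr\}.
\]
They left open whether the maximum-error region is smaller.

This paper finds the capacity region for each remaining choice of criteria. Let $\R_\Y$ be the set of nonnegative pairs $(R_\Y,R_\Z)$ that satisfy
\begin{equation}\label{eq:region}
R_\Z\le I(U;Z),\qquad R_\Y\le\min\bigl\{I(U;Z)+I(X;Y|U),\ I(X;Y)\bigr\}
\end{equation}
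for some Markov chain $U-X-(Y,Z)$, where $Y$ and $Z$ are the channel outputs for the input $X$. Define $\R_\Z$ by exchanging the receivers. We show that the capacity region is $\R_\Y$ if Receiver~$\Y$ alone uses the maximum-error criterion, and $\R_\Y\cap\R_\Z$ if both do (Theorem~\ref{th:main}). Since $\R_\Y\cup\R_\Z=\C$, this strengthens the achievability of $\C$. It also shows exactly how much of $\C$ survives under the maximum-error criterion.

The maximum-error problem goes back to Verboven and van der Meulen \cite{VM90}. Bilik and Steinberg \cite{BS01} gave bounds for the degraded BC. Ahlswede \cite[Theorem~11]{A08} showed that the common-randomness region, which is $\R_\Y\cap\R_\Z$, is achievable. He also claimed a converse for error probabilities that decay like $n^{-7}$. Bracher and Lapidoth found a gap in that proof \cite[Section~4]{BL}, and the converse is recorded as open in \cite{RPD}. To our knowledge it has remained open, even for the degraded BC. Our converse needs only that the four error probabilities sum to less than one.

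We next describe the converse. Fix the message for Receiver~$\Z$. The encoder must still serve Receiver~$\Y$, so its input distribution must be spread out, in a sense that we call \emph{rich}. We count the essentially different distributions that rich inputs can induce at Receiver~$\Z$ (Theorem~\ref{th:cover}). The single-user converse \cite{HV92,HV93} approximates an output distribution by a mixture of $e^{nR}$ outputs of single input sequences, which is too wasteful here. We use larger mixture components. We embed the output in Euclidean space, regularize its log-density, and run the Langevin diffusion from a random output sequence. Given its starting point, the diffusion is a Lipschitz function of Gaussian noise, so its law has an approximate description of polynomial length. At a suitable time, what it remembers of its starting point behaves like common randomness of the encoder and Receiver~$\Z$. Richness limits the rate of such common randomness, and hence the number of components needed. This yields a coarse approximation, which a spectral argument refines to one in total variation.

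Several ingredients come from elsewhere. The single-letterization follows K\"orner and Marton \cite{KM77b}, with the change-of-measure penalty used in \cite{TW20}. Decompositions into near-product measures appear in \cite{Eldan,Austin}; our components are instead Lipschitz images of Gaussian measures. The regularization is the inf-convolution of \cite{LL86}, and Langevin dynamics for Moreau envelopes is used for sampling in \cite{DMP18}. The refinement step uses the link between small-set expansion and the number of large eigenvalues \cite{ABS15}, together with Maurey's sampling argument.

We conclude this section with notation and some standard bounds. Section~\ref{sec:cover} presents the covering theorem, and Section~\ref{sec:BC} establishes the capacity regions. Section~\ref{sec:compare} compares the criteria, and Section~\ref{sec:ext} treats three receivers.

\subsection{Notation and Terminology}

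The alphabets $\X,\Y,\Z$ are finite, and logarithms are natural. For a probability mass function (PMF) $Q$ and a channel $W$, the output distribution is $QW$ and the mutual information is $I(Q,W)$. Relative entropy is $D(\cdot\|\cdot)$. The set of sequences in $\X^n$ of type $P$ is $\mathcal T_P$; there are at most $(n+1)^{|\X|}$ types. The total mass of the absolute value of a signed measure is $\|\cdot\|_1$. For a random vector, $h$ is the differential entropy and $J$ is the Fisher information $\int|\nabla\log\phi|^2\phi$ of its density $\phi$. The quadratic Wasserstein distance is $\mathcal W_2$. Thresholds on $n$ and $o(1)$ terms never depend on the code or on the input PMF.

An $(n,\M,\lambda_1,\lambda_2)$ \emph{ID code} for a DMC $W$ is a family $\{Q_m,\D_m\}_{m\in\M}$ of PMFs on $\X^n$ and sets of output sequences such that
\[
(Q_mW^n)(\D_m)\ge1-\lambda_1,\qquad (Q_{m'}W^n)(\D_m)\le\lambda_2\quad(m'\ne m).
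\]
Its rate is $\frac1n\log\log|\M|$.

By the support lemma \cite[Appendix~C]{EK}, an auxiliary $U$ on any alphabet in \eqref{eq:region} can be replaced by one with at most $|\X|+1$ values. Thus $\R_\Y$ is compact.

\subsection{Some Useful Bounds}

The first bound is a standard form of soft covering \cite{HV93,Hay06}.

\begin{proposition}\label{pr:soft}
Let $K,K_1,\dots,K_N$ be IID on a finite set. Let $\nu_K$ be a measure of mass at most one that has a density with respect to a probability measure $q$. Then for every $M>0$
\[
\E\Bigl\|\frac1N\sum_{j=1}^N\nu_{K_j}-\E\nu_K\Bigr\|_1\le2\,\E\,\nu_K\Bigl(\frac{d\nu_K}{dq}>M\Bigr)+\sqrt{M/N}.
\]
\end{proposition}

\begin{proof}
Setting the densities to zero where they exceed $M$ costs the first term. The truncated densities $f_K$ satisfy $\E\int f_K^2\,dq\le M$, and the Cauchy--Schwarz inequality gives the second term.
\end{proof}

The next is the hypercontractivity theorem of Ahlswede and G\'acs \cite{AG76}, applied to indicator functions.

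\begin{proposition}\label{pr:hyper}
Fix a finite list of joint PMFs on a finite set $\A\times\Z$, the support of each being a connected bipartite graph. There is $\gamma\in(0,1]$ such that, for independent pairs $(A_i,Z_i)$ with laws from the list, every $n$, and every $\mathcal E\subseteq\A^n$,
\[
\E\bigl[\Prob[A^n\in\mathcal E\,|\,Z^n]^2\bigr]\le\Prob[A^n\in\mathcal E]^{1+\gamma}.
\]
\end{proposition}

\begin{proposition}\label{pr:gauss}
Let $S,S'$ be square-integrable vectors in $\reals^d$, let $K$ be finite-valued, and let $G$ be an independent standard Gaussian vector. Let $s>0$.
\begin{enumerate}
\item[(a)] The density $\phi$ of $S+\sqrt sG$ satisfies $\nabla^2\log\phi\succeq-I/s$. Also $J(S+\sqrt sG)\le\min\{d/s,J(S)\}$ and $\frac d{ds}h(S+\sqrt sG)=\frac12J(S+\sqrt sG)$.
\item[(b)] If $\E|S-S'|^2\le w^2$, then $|h(S+\sqrt sG|K)-h(S'+\sqrt sG|K)|\le w\sqrt{d/s}+w^2/(2s)$.
\item[(c)] Suppose $1\le s\le s+\Delta\le2$. Let $B$ have the law of $S+\sqrt sG$, where $S$ consists of independent blocks of norm at most $b$. Let $K$ be jointly distributed with $B$ in any way, and let $G'$ be an independent standard Gaussian vector. Then
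\[
I(K;B+\sqrt\Delta G')\le e^{-\Delta/C_b}I(K;B),\qquad C_b=6(4b^2+2)e^{4b^2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is classical; its last claim is de Bruijn's identity. For (b), which is a variant of \cite{PW16}, condition on $K$ and expand $-\log\phi$ around $S+\sqrt sG$ using (a):
\[
h(S'+\sqrt sG)\le-\E\log\phi(S'+\sqrt sG)\le h(S+\sqrt sG)+w\sqrt{d/s}+w^2/(2s).
\]
Then average over $K$ with Jensen's inequality, and exchange $S$ and $S'$. For (c), by \cite[Corollary~1]{CCN} and tensorization, the law of $S+\sqrt uG$ satisfies a logarithmic Sobolev inequality for $1\le u\le2$: relative entropy is at most $C_b/2$ times relative Fisher information. When Gaussian noise of growing variance is added to two laws, their relative entropy decreases at half their relative Fisher information. Apply this to the law of $B$ given $K$ and the law of $B$.
\end{proof}

The last bound is the dissipation identity for Langevin dynamics \cite{OV00}, \cite[Chapter~11]{AGS}.

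\begin{proposition}\label{pr:lang}
Let $\psi\colon\reals^d\to\reals$ be smooth with bounded Hessian and $\int e^\psi<\infty$. For a density $\sigma$ put
\[
\F(\sigma)=\int(\log\sigma-\psi)\,\sigma,\qquad\I(\sigma)=\int|\nabla\log\sigma-\nabla\psi|^2\,\sigma .
\]
Let $\sigma_t$ be the law of the solution of $d\Xi_t=\nabla\psi(\Xi_t)\,dt+\sqrt2\,d\mathsf W_t$, where $\mathsf W$ is a Brownian motion. If $\sigma_0$ has finite second moment and $\F(\sigma_0)<\infty$, then
\[
\F(\sigma_0)-\F(\sigma_t)=\int_0^t\I(\sigma_u)\,du,\qquad\mathcal W_2(\sigma_0,\sigma_t)\le\int_0^t\sqrt{\I(\sigma_u)}\,du .
\]
\end{proposition}

\section{A Covering Theorem for the DMC}\label{sec:cover}

In this section we count the outputs of $W_\Z$ for inputs that carry much information through $W_\Y$. We begin by defining those inputs.

\begin{defin}
A PMF $Q$ on a type class $\mathcal T_P\subseteq\X^n$ is \emph{$r$-rich} if
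\begin{equation}\label{eq:rich}
I(Q',W_\Y^n)+D(Q'\|Q)\ge nr\quad\text{for every PMF $Q'$ on $\mathcal T_P$.}
\end{equation}
For a PMF $Q$ on $\X^n$, the \emph{rich weight} $w_r(Q)$ is the largest mass of a nonnegative combination $Q^\star$ of $r$-rich PMFs that satisfies $Q^\star\le Q$ pointwise.
\end{defin}

Taking $Q'=Q$ shows that $r\le I(P,W_\Y)$. The $r$-rich PMFs on $\mathcal T_P$ form a closed set, and this set is convex. Indeed, let $Q=\sum_j\pi_jQ_j$ with each $Q_j$ rich, and let $Q'\ll Q$. Draw $\vx\sim Q'$, and then draw $j$ with probability $\pi_jQ_j(\vx)/Q(\vx)$. Let $Q'_j$ be the law of $\vx$ given $j$. Then $D(Q'\|Q)\ge\E D(Q'_j\|Q_j)$ by the chain rule, and $I(Q',W_\Y^n)\ge\E I(Q'_j,W_\Y^n)$ by concavity. The rich weight is concave in $Q$ by its definition.

\begin{theorem}\label{th:cover}
Let $r,R,\eta>0$ and $(r,R)\notin\R_\Y$. For all sufficiently large $n$, every finite family of $r$-rich PMFs on a common type class can be partitioned into at most $\exp(e^{nR})$ classes such that
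\begin{equation}\label{eq:diam}
\|QW_\Z^n-Q'W_\Z^n\|_1\le\eta
\end{equation}
whenever $Q$ and $Q'$ are in the same class.
\end{theorem}

The proof uses three lemmas. Choose $\epsilon>0$ so that $(r-4\epsilon,R-6\epsilon)$ has positive entries and lies outside $\R_\Y$. Put
\[
R_0=R-2\epsilon,\qquad M=e^{nR_0},\qquad N=\lceil e^{n\epsilon}M\rceil .
\]
Fix $\alpha\in(0,1)$ with $\alpha\log|\X|\le\epsilon$. Let $\A$ be the disjoint union of $\X$ and $\Z$, and let $k=|\A|$. Let $V$ be the channel from $\X$ to $\A$ that outputs its input with probability $\alpha$ and otherwise acts as $W_\Z$. Passing the letters in $\X$ through $W_\Z$ turns $V$ into $W_\Z$.

The first lemma is the only place where richness is converted into a single-letter statement. Its constant does not depend on $V'$.

\begin{lemma}\label{le:single}
There is $\beta>0$, depending only on $\epsilon$ and $|\X|$, with the following property. Let $V'$ be $V$ followed by any channel with finite or Euclidean output alphabet. Let $Q$ be $r$-rich on $\mathcal T_P$, and put
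\[
p=QV'^{\,n},\qquad\Gamma=\bigl\{dp/d(PV')^n\ge e^{-n\epsilon}\bigr\}.
\]
Let $\tilde P$ be a joint law of an input $X^n$ and an output $B^n$ with $\tilde P_X\ll Q$ and $\tilde P_B(\Gamma)=1$. If
\begin{equation}\label{eq:hyp}
D(\tilde P_{B|X}\|V'^{\,n}\,|\,\tilde P_X)\le n\beta\quad\text{and}\quad D(\tilde P_X\|Q)\le D(\tilde P_B\|p)+n\beta,
\end{equation}
then $D(\tilde P_B\|p)<nR_0$.
\end{lemma}

Note that $p(\Gamma^c)\le e^{-n\epsilon}$. The second lemma gives a coarse covering, and the third refines it.

\begin{lemma}\label{le:coarse}
For every $\kappa>0$ there is a constant $c$ such that, for all sufficiently large $n$, some set $\mathcal N$ of at most $\exp(n^cN)$ PMFs on $\A^n$ satisfies
\[
\min_{q\in\mathcal N}D(QV^n\|q)\le n\kappa\quad\text{for every $r$-rich $Q$.}
\]
\end{lemma}

\begin{lemma}\label{le:fine}
There is $\kappa>0$ such that, for all sufficiently large $n$ and every $r$-rich $\hat Q$, the PMFs $Q$ with $D(QV^n\|\hat QV^n)\le n\kappa$ can be partitioned into at most $(k^n+1)^N$ classes satisfying \eqref{eq:diam}.
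\end{lemma}

The three lemmas are proved in Appendices~\ref{app:single}, \ref{app:coarse}, and \ref{app:fine}.

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Take $\kappa$ from Lemma~\ref{le:fine}. Group the family according to an element of $\mathcal N$ that Lemma~\ref{le:coarse} provides. View a group as the input alphabet of the channel $Q\mapsto QV^n$. The capacity of this channel is $\min_q\max_QD(QV^n\|q)\le n\kappa$, and the minimum is attained by the output of a capacity-achieving input \cite[Theorem~4.5.1]{Gal}. Hence some mixture $\hat Q$ of the group satisfies $D(QV^n\|\hat QV^n)\le n\kappa$ for every member $Q$. By convexity $\hat Q$ is $r$-rich, so Lemma~\ref{le:fine} applies to the group. The total number of classes is at most $\exp(n^cN)(k^n+1)^N$, which is below $\exp(e^{nR})$ for large $n$.
\end{proof}

\section{Identification via the BC}\label{sec:BC}

We first define codes so that each receiver can have its own criterion.

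\begin{defin}
A blocklength-$n$ ID code for the BC consists of PMFs $Q_{m_\Y,m_\Z}$ on $\X^n$ and sets $\D_{m_\Y}\subseteq\Y^n$, $\D_{m_\Z}\subseteq\Z^n$, where $m_\Y\in\M_\Y$ and $m_\Z\in\M_\Z$. Receiver~$\Y$ has \emph{maximum errors} $(\lambda_1^\Y,\lambda_2^\Y)$ if, for every $m_\Z$, the family $\{Q_{m_\Y,m_\Z},\D_{m_\Y}\}_{m_\Y}$ is an $(n,\M_\Y,\lambda_1^\Y,\lambda_2^\Y)$ ID code for $W_\Y$. It has \emph{average errors} $(\lambda_1^\Y,\lambda_2^\Y)$ if this holds for the family $\{Q_{m_\Y},\D_{m_\Y}\}_{m_\Y}$, where $Q_{m_\Y}=|\M_\Z|^{-1}\sum_{m_\Z}Q_{m_\Y,m_\Z}$. The definitions for Receiver~$\Z$ are symmetric.

Given a criterion for each receiver, a rate-pair is \emph{achievable} if, for all positive error bounds and all sufficiently large $n$, there is a code with at least these rates. Rate zero means a single message. The capacity region is the closure of the set of achievable pairs. We write $\C_{\mathrm m}$ for the region with maximum errors at both receivers, $\C_\Y$ for the region with maximum errors at $\Y$ and average errors at $\Z$, and $\C_\Z$ for the reverse.
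\end{defin}

\begin{theorem}\label{th:main}
For every discrete memoryless BC,
\[
\C_\Y=\R_\Y,\qquad\C_\Z=\R_\Z,\qquad\C_{\mathrm m}=\R_\Y\cap\R_\Z .
\]
In each case a strong converse holds: if a rate-pair lies outside the region and
\begin{equation}\label{eq:sum}
\lambda_1^\Y+\lambda_2^\Y+\lambda_1^\Z+\lambda_2^\Z<1,
\end{equation}
then for all sufficiently large $n$ there is no code with these rates and errors.
\end{theorem}

We prove the direct part in Section~\ref{sec:direct} and the converse part in Section~\ref{sec:converse}. If one rate is zero, then both parts reduce to the single-user theorem \cite{AD89,HV92}. We therefore assume that both rates are positive.

\subsection{The Direct Part of Theorem~\ref{th:main}}\label{sec:direct}

We use the tagging method of \cite{AD89fb}. Let $L$ be an integer and $\mathcal J$ a finite set. If $|\M|\le\exp(|\mathcal J|/L^2)$, then there are maps $\varphi_m\colon\mathcal J\to\{1,\dots,L\}$, $m\in\M$, any two of which agree on at most a fraction $2/L$ of $\mathcal J$. Indeed, by Hoeffding's inequality a pair of random maps fails with probability at most $\exp(-2|\mathcal J|/L^2)$. Suppose that a receiver can decode a nearly uniform index $j\in\mathcal J$. The encoder then appends the tag $\varphi_m(j)$, and the receiver accepts $m'$ if the tag equals $\varphi_{m'}(j)$. Both marginal channels have positive capacity, so for fixed $L$ each tag can be sent reliably in $\lceil\sqrt n\rceil$ further channel uses. As $L$ is arbitrary, this achieves every ID rate below the rate of $\mathcal J$.

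Now let $(R_\Y,R_\Z)$ satisfy \eqref{eq:region}, let $P$ be the law of $X$, and let $\delta>0$ be small. We achieve $(R_\Y-\delta,R_\Z-\delta)$.

\paragraph{The Case $R_\Z\le R_\Y$:} This is Ahlswede's scheme \cite{A08}. Put $R_{\mathrm c}=\min\{I(U;Z),R_\Y\}\ge R_\Z$. Then
\[
R_{\mathrm c}\le I(U;Z),\qquad R_\Y-R_{\mathrm c}\le I(X;Y|U),\qquad R_\Y\le I(X;Y).
\]
Under these conditions, superposition coding \cite{KM77a} sends a common index to both receivers and a private index to $\Y$, at rates arbitrarily close to $R_{\mathrm c}$ and $R_\Y-R_{\mathrm c}$. The encoder draws both indices uniformly. It tags the common index for $\Z$ and the pair of indices for $\Y$. The indices do not depend on the ID messages, so the maximum errors are small at both receivers.

\paragraph{The Case $R_\Y<R_\Z$:} Here we use the single-user code of \cite[Section~2]{BL} for $W_\Y$, with ID rate $R_\Y-\delta$, bin rate $\tilde R=R_\Y-\delta/2$, and pool rate $R_{\mathcal P}=R_\Z-\delta/2$. A pool of $e^{nR_{\mathcal P}}$ words is drawn IID from $P^n$. Each pool index enters the bin of each $m_\Y$ independently with probability $e^{-n(R_{\mathcal P}-\tilde R)}$. The encoder draws an index $j$ uniformly from the bin of $m_\Y$ and sends the $j$-th word. Since $R_\Y-\delta<\tilde R<\min\{I(P,W_\Y),R_{\mathcal P}\}$, the errors of this ID code tend to zero in probability \cite[Claim~6]{BL}. These $n$ inputs do not depend on $m_\Z$, so the maximum errors at $\Y$ are small.

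Because $R_{\mathcal P}<I(U;Z)\le I(P,W_\Z)$, the pool is with high probability a transmission code for $W_\Z$ with vanishing average error. The bins are IID, and a nonempty bin yields on average a uniform index. There are doubly exponentially many bins and only exponentially many indices. By Chebyshev's inequality, the law of $j$ averaged over $m_\Y$ is therefore within $o(1)$ of uniform in $\|\cdot\|_1$, with high probability. Appending the tag $\varphi_{m_\Z}(j)$ thus gives small average errors at $\Z$.

\medskip
The two cases show that $\R_\Y\subseteq\C_\Y$, and by symmetry $\R_\Z\subseteq\C_\Z$. A pair in $\R_\Y\cap\R_\Z$ is covered by the first case or by its mirror image, so it lies in $\C_{\mathrm m}$. \qed

\subsection{The Converse Part of Theorem~\ref{th:main}}\label{sec:converse}

We show that a large ID code for $W_\Y$ has mostly rich inputs, while a large ID code for $W_\Z$ does not.

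\begin{lemma}\label{le:Y}
Let $0<r<R$ and $\eta>0$. For all sufficiently large $n$, in every $(n,\M,\lambda_1,\lambda_2)$ ID code for $W_\Y$ of rate at least $R$, all but a fraction $\eta$ of the messages satisfy
\[
w_r(Q_m)\ge1-\lambda_1-\lambda_2-\eta .
\]
\end{lemma}

\begin{proof}
Put $\delta=(R-r)/5$ and $\bar W=e^{-\delta}W_\Y+(1-e^{-\delta})/|\Y|$. Let $q_m=Q_m\bar W^n$ and
\[
\mathcal H_m=\bigl\{\vx:\ D(W_\Y^n(\cdot|\vx)\|q_m)\ge n(R-3\delta)\bigr\}.
\]
For every PMF $Q'$ on $\mathcal H_m$ we have $D(Q'W_\Y^n\|q_m)\le D(Q'\|Q_m)+n\delta$, and hence
\[
I(Q',W_\Y^n)=\sum_\vx Q'(\vx)D(W_\Y^n(\cdot|\vx)\|q_m)-D(Q'W_\Y^n\|q_m)\ge n(R-4\delta)-D(Q'\|Q_m).
\]
So $Q_m$ conditioned on $\mathcal H_m\cap\mathcal T_P$ is $r$-rich whenever that set has probability at least $e^{-n\delta}$. Summing over types gives $w_r(Q_m)\ge Q_m(\mathcal H_m)-o(1)$.

Changing one letter of $\mathbf y$ changes $\log q_m(\mathbf y)$ by at most a constant. By the Efron--Stein inequality, $\log(W_\Y^n(Y^n|\vx)/q_m(Y^n))$ has variance $O(n)$ given the input $\vx$. For $\vx\notin\mathcal H_m$ it thus exceeds $n(R-2\delta)$ with probability $O(1/n)$. Let $\nu_m$ be the output measure of the restriction of $Q_m$ to $\mathcal H_m^c$. By Proposition~\ref{pr:soft}, $\nu_m$ is within $o(1)$ of an average of $N'=\lceil e^{n(R-\delta)}\rceil$ measures, each of which is zero or of the form $W_\Y^n(\cdot|\vx)$. Label $m$ by this $N'$-tuple.

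There are at most $(|\X|^n+1)^{N'}=o(|\M|)$ labels. So all but a fraction $o(1)$ of the messages $m$ share their label with some $m'\ne m$. For these,
\[
1-\lambda_1\le\nu_m(\D_m)+Q_m(\mathcal H_m)\le\nu_{m'}(\D_m)+Q_m(\mathcal H_m)+o(1)\le\lambda_2+w_r(Q_m)+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{le:Z}
Let $r,R,\eta>0$ and $(r,R)\notin\R_\Y$. For all sufficiently large $n$, in every $(n,\M,\lambda_1,\lambda_2)$ ID code for $W_\Z$ of rate at least $R$, all but a fraction $\eta$ of the messages satisfy
\[
w_r(Q_m)\le\lambda_1+\lambda_2+\eta .
\]
\end{lemma}

\begin{proof}
Choose $0<R'<R$ with $(r,R')\notin\R_\Y$. By convexity, $w_r(Q_m)$ is the mass of a measure $Q_m^\star=\sum_Pw_{m,P}Q_{m,P}\le Q_m$ with one $r$-rich PMF $Q_{m,P}$ for each type that occurs. For each type apply Theorem~\ref{th:cover} to the family $\{Q_{m,P}\}_m$, with parameters $R'$ and $\eta/2$. Label $m$ by the classes of its PMFs $Q_{m,P}$ and by the integers $\lfloor e^nw_{m,P}\rfloor$.

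The logarithm of the number of labels is at most $e^{nR'}$ times a polynomial in $n$. So all but a fraction $o(1)$ of the messages $m$ share their label with some $m'\ne m$. For these, $\|Q_m^\star W_\Z^n-Q_{m'}^\star W_\Z^n\|_1\le\eta$ when $n$ is large, and
\[
1-\lambda_1\le(Q_m^\star W_\Z^n)(\D_m)+1-w_r(Q_m)\le\lambda_2+\eta+1-w_r(Q_m).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the converse part]
Let $(R_\Y,R_\Z)\notin\R_\Y$. Consider a code with at least these rates, maximum errors at $\Y$, and average errors at $\Z$. Choose $0<r<R_\Y$ with $(r,R_\Z)\notin\R_\Y$. Let $\eta>0$, and let $n$ be large. For each $m_\Z$, Lemma~\ref{le:Y} applies to the code $\{Q_{m_\Y,m_\Z},\D_{m_\Y}\}_{m_\Y}$. Since $w_r$ is concave,
\[
w_r(Q_{m_\Z})\ge1-\lambda_1^\Y-\lambda_2^\Y-2\eta\quad\text{for every }m_\Z .
\]
By Lemma~\ref{le:Z}, $w_r(Q_{m_\Z})\le\lambda_1^\Z+\lambda_2^\Z+\eta$ for some $m_\Z$. For small $\eta$ this contradicts \eqref{eq:sum}. This proves the strong converse for $\C_\Y$, and by symmetry for $\C_\Z$. A bound on maximum errors is also a bound on average errors, so the strong converse for $\C_{\mathrm m}$ follows.
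\end{proof}

\section{Average- vs.\ Maximum-Error Criterion}\label{sec:compare}

Clearly $\R_\Y\subseteq\C$. Choosing $U=X$ in \eqref{eq:region} shows that $\R_\Y$ contains every pair in $\C$ with $R_\Y\le R_\Z$. Theorem~\ref{th:main} thus has the following consequence.

\begin{corollary}
We have $\C=\C_\Y\cup\C_\Z$ and $\C_{\mathrm m}=\C_\Y\cap\C_\Z$. Every pair in $\C$ lies in the capacity region for which the receiver with the smaller rate uses the maximum-error criterion.
\end{corollary}

\begin{remark}
By the same observation,
\[
\R_\Y\cap\R_\Z=\bigl(\R_\Y\cap\{R_\Z\le R_\Y\}\bigr)\cup\bigl(\R_\Z\cap\{R_\Y\le R_\Z\}\bigr).
\]
The right side is what the common-randomness scheme achieves. In \cite[Theorem~23]{BL} that region is displayed without the two ordering constraints. They have to be understood there, since otherwise the union would be all of $\C$, contrary to \cite[Remark~24]{BL}.
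\end{remark}

The next example answers the question of \cite{BL}: the two criteria can give different regions.

\begin{example}
Let $W_\Y$ and $W_\Z$ be binary symmetric with crossover probabilities $0\le p_\Y<p_\Z<1/2$ and capacities $C_\Y>C_\Z$. Then $\C=[0,C_\Y]\times[0,C_\Z]$. Taking $U=X$ gives $\R_\Z=\C$, so $\C_{\mathrm m}=\R_\Y$. The channel is degraded, so the bound $R_\Y\le I(X;Y)$ in \eqref{eq:region} is redundant. The usual evaluation by Mrs.\ Gerber's lemma \cite[Section~5.4.2]{EK} shows that $\C_{\mathrm m}$ is the union over $\tau\in[0,1/2]$ of the rectangles
\[
R_\Z\le\log2-h_{\mathrm b}(\tau*p_\Z),\qquad R_\Y\le\log2-h_{\mathrm b}(\tau*p_\Z)+h_{\mathrm b}(\tau*p_\Y)-h_{\mathrm b}(p_\Y).
\]
Here $h_{\mathrm b}$ is the binary entropy and $*$ is binary convolution. At $R_\Z=C_\Z$ we must have $\tau=0$. The largest $R_\Y$ is then $C_\Z$ under the maximum-error criterion, but $C_\Y$ under the average-error criterion.
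\end{example}

\section{More than Two Receivers}\label{sec:ext}

With three receivers, the average-error criterion averages over both of the other messages. Let $\C_3$ be the resulting capacity region. By \cite[Theorems~26 and 27]{BL}, every triple in $\C_3$ satisfies $R_i\le I(P,W_i)$, $i=1,2,3$, for some $P$, and $\C_3$ contains the triples with
\begin{equation}\label{eq:inner3}
R_i\le\min\Bigl\{I(P,W_i),\ \sum_{l\ne i}I(P,W_l)\Bigr\},\quad i=1,2,3 .
\end{equation}
The extension to more than two receivers is listed as open in \cite{RDP}. We show that the outer bound is not tight in general.

\begin{theorem}\label{th:three}
Let the input be binary. Let $W_1$ be noiseless, and let $W_2$ and $W_3$ be binary symmetric with capacity $C>0$. Then $(R_1,C,C)\in\C_3$ if and only if $0\le R_1\le\min\{\log2,2C\}$. In particular, the outer bound is strict when $2C<\log2$.
\end{theorem}

\begin{proof}
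Achievability follows from \eqref{eq:inner3}, and $R_1\le\log2$ from the outer bound. It remains to show that $R_1\le2C$.

Fix $\delta>0$, put $r=C+\delta$, and consider $\R_\Y$ for $W_\Y=W_1$ and $W_\Z=W_2$. If $I(U;Z)\ge C$, then $I(X;Z|U)=0$, so $U$ determines $X$. Hence $(r,C)\notin\R_\Y$, and so $(r,R)\notin\R_\Y$ for some $0<R<C$. Take a code of large blocklength with rates at least $(R_1-\delta,R,R)$ and all errors at most $\lambda=0.01$. Let $M_1,M_2,M_3$ be the independent uniform messages.

For $i=2,3$ let $\mathcal B_{m_i}=\{\vx:Q_{m_i}(\vx)>e^{-n(r+\delta)}\}$, where $Q_{m_i}$ is the averaged input PMF. As $W_\Y$ is noiseless, the left side of \eqref{eq:rich} equals $-\sum_\vx Q'(\vx)\log Q(\vx)$. So a PMF on a type class is $r$-rich if its values are at most $e^{-nr}$. It follows that $w_r(Q_{m_i})\ge Q_{m_i}(\mathcal B_{m_i}^c)-o(1)$. Lemma~\ref{le:Z} with $\eta=\lambda$ then gives $\Prob[X^n\notin\mathcal B_{M_i}]\le4\lambda+o(1)$.

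Let $u_i(\vx)=\Prob[\vx\in\mathcal B_{M_i}]$ and $u(\vx)=\Prob[X^n=\vx,\ \vx\in\mathcal B_{M_2}\cap\mathcal B_{M_3}]$. Then $\sum_\vx u_i(\vx)\le e^{n(r+\delta)}$, and $u\le u_2u_3$ by independence. The Cauchy--Schwarz inequality gives $\sum_\vx\sqrt{u(\vx)}\le e^{n(r+\delta)}$. The set $\mathcal L=\{u>e^{-2n(r+2\delta)}\}$ therefore satisfies
\[
|\mathcal L|\le e^{2n(r+2\delta)},\qquad\sum_{\vx\notin\mathcal L}u(\vx)\le e^{-n\delta}.
\]
Thus $\Prob[X^n\notin\mathcal L]\le9\lambda$, and at least half of the messages $m_1$ have $Q_{m_1}(\mathcal L^c)\le18\lambda$. For these, $Q_{m_1}(\D_{m_1}\cap\mathcal L)\ge1-19\lambda>\lambda$, so the sets $\D_{m_1}\cap\mathcal L$ are distinct. Hence $|\M_1|\le2^{|\mathcal L|+1}$ and $R_1-\delta\le2C+6\delta$. Let $\delta\to0$.
\end{proof}

\section{Summary}

The maximum-error ID capacity region of the two-receiver BC is the common-randomness region $\R_\Y\cap\R_\Z$, and the regions for the mixed criteria are $\R_\Y$ and $\R_\Z$. All three have strong converses. Averaging over the other message is never needed for the receiver with the smaller rate, but it can strictly help the receiver with the larger rate. For three receivers, the mutual-information bounds alone do not describe the average-error region. The full region for three receivers remains open.

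\appendix

\section{A Proof of Lemma~\ref{le:single}}\label{app:single}

Put $\zeta=\min\{1/2,\epsilon/(4|\X|)\}$ and $\beta=\epsilon/(2+2/\zeta)$. Write $\mu=PV'$ and $D(\tilde P_B\|p)=n\delta$; this is finite by the hypotheses. Let $(X^n,B^n)\sim\tilde P$, and let $Y^n$ be the output of $W_\Y^n$ for the input $X^n$, conditionally independent of $B^n$. The definition of $\Gamma$, richness, and \eqref{eq:hyp} give
\begin{equation}\label{eq:A1}
D(\tilde P_B\|\mu^n)\ge n(\delta-\epsilon),\qquad I(X^n;Y^n)\ge n(r-\delta-\beta).
\end{equation}

Let $\iota$ be an independent uniform element of $\{1,\dots,n\}$. Put $U=(B^{\iota-1},Y_{\iota+1}^n,\iota)$ and $(X,B,Y)=(X_\iota,B_\iota,Y_\iota)$. Then $X\sim P$, and $U-X-Y$ is a Markov chain. With $D_1=D(P_{B|U}\|\mu\,|\,P_U)$, the chain rule gives
\[
D(\tilde P_B\|\mu^n)=nD_1-\sum_iI(B_i;Y_{i+1}^n|B^{i-1}),\qquad H(Y^n)=nH(Y|U)+\sum_iI(Y_i;B^{i-1}|Y_{i+1}^n).
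\]
The two sums are equal by Csisz\'ar's sum identity, and $H(Y^n|X^n)=nH(Y|X)$. So \eqref{eq:A1} yields
\begin{equation}\label{eq:A2}
D_1\ge\delta-\epsilon,\qquad D_1+I(X;Y|U)\ge r-\epsilon-\beta .
\end{equation}

We next compare $D_1$ with $I(U;Z)$. Let $B^\circ$ and $Z$ be outputs of $V'$ and $W_\Z$ for the input $X$, conditionally independent of $U$. Since $V'$ is degraded from $V$,
\[
I(U;B^\circ)\le(1-\alpha)I(U;Z)+\alpha I(U;X)\le I(U;Z)+\epsilon .
\]
Given $(X^n,B^{i-1})$, the letter $B_i$ is independent of $Y^n$. So convexity and the chain rule give
\[
D(P_{UB}\|P_{UB^\circ})\le D(P_{B|XU}\|V'\,|\,P_{XU})\le\tfrac1nD(\tilde P_{B|X}\|V'^{\,n}\,|\,\tilde P_X)\le\beta .
\]
Let $f=dP_{UB^\circ}/d(P_U\times\mu)$. The Donsker--Varadhan inequality for the function $\zeta\log f$, together with $\log t\le t-1$, gives
\[
D_1=D(P_{UB}\|P_{UB^\circ})+\E\log f(U,B)\le\beta+\frac\beta\zeta+\frac{\E f(U,B^\circ)^\zeta-1}\zeta .
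\]
For $t>0$ and $\zeta\le1/2$ we have
\[
t^\zeta-1\le\zeta\log t+\tfrac{\zeta^2}2(\log t)^2\max\{1,t^\zeta\},\qquad t(\log t)^2\max\{1,t^\zeta\}\le1+3t^2 .
\]
By data processing for the $\chi^2$-divergence, $\int f^2\,d(P_U\times\mu)\le\sum_x\E[P_{X|U}(x|U)^2]/P(x)\le|\X|$, where the sum runs over the support of $P$. Consequently,
\[
D_1\le\beta(1+1/\zeta)+I(U;B^\circ)+2\zeta|\X|\le I(U;Z)+2\epsilon .
\]
With \eqref{eq:A2} this gives $I(U;Z)\ge\delta-3\epsilon$ and $I(U;Z)+I(X;Y|U)\ge r-4\epsilon$. Also $I(X;Y)=I(P,W_\Y)\ge r$. If $\delta\ge R_0$, then $(r-4\epsilon,R-6\epsilon)\in\R_\Y$, contrary to the choice of $\epsilon$. \qed

\section{A Proof of Lemma~\ref{le:coarse}}\label{app:coarse}

Put $d=nk$. We choose constants in the following order; none depends on $n$ or $Q$. First choose $\tau\in(0,1/2)$, then $b>0$, and then $\Delta=1/(2\ell)$ with $\ell$ a positive integer, so that
\begin{equation}\label{eq:consts}
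\tau\log\frac k\tau-\log(1-\tau)\le\kappa,\qquad\frac{98k}{b^2}\le\frac\tau2,\qquad\frac{4C_bk\Delta}\beta\le\frac\tau4 .
\end{equation}
Then choose $T>0$, and then $\Lambda\ge2$, so large that
\begin{equation}\label{eq:consts2}
\sqrt{2/T}+\frac1{\Lambda-1}\le\frac\Delta3,\qquad\sqrt{\frac T{\Lambda\Delta}}+\frac T{2\Lambda\Delta}\le\frac{\Delta^2}4 .
\end{equation}

Fix an $r$-rich $Q$. Embed $\A^n$ in $\reals^d$ by $S(\va)=(be_{a_1},\dots,be_{a_n})$, where $\{e_a\}_{a\in\A}$ is the standard basis of $\reals^k$. Let $K\sim QV^n$. Below, $G,G',G''$ are fresh standard Gaussian vectors. Let $\rho_s$ be the density of $S(K)+\sqrt sG$, and let $J(s)$ be its Fisher information. On $[1,2]$ the function $J$ is nonincreasing with values in $[0,d]$. So there is $\theta\in[1,2-2\Delta]$ with
\begin{equation}\label{eq:theta}
J(\theta)-J(\theta+2\Delta)\le2\Delta d .
\end{equation}

\paragraph{Regularizing the Log-Density:} Let $g=\log\rho_\theta$, so that $\nabla^2g\succeq-I$. Define
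\[
\psi(y)=\min_v\bigl\{g(y+v)+\tfrac\Lambda2|v|^2\bigr\}.
\]
The objective is strongly convex in $v$. At its minimizer, $\nabla\psi(y)=\nabla g(y+v)=-\Lambda v$. The function $\psi$ is smooth, with $\nabla^2\psi(y)=H(I+H/\Lambda)^{-1}$ for $H=\nabla^2g(y+v)$. The eigenvalues of this matrix lie in $[-2,\Lambda]$, so $\nabla\psi$ is $\Lambda$-Lipschitz. Moreover,
\begin{equation}\label{eq:sandwich}
\frac{\Lambda-1}{2\Lambda^2}\,|\nabla\psi|^2\le g-\psi\le\frac{|\nabla g|^2}{2(\Lambda-1)} .
\end{equation}
The left inequality follows from $g(y)\ge g(y+v)-\langle\nabla g(y+v),v\rangle-|v|^2/2$ at the minimizer. The right one follows from $g(y+v)\ge g(y)+\langle\nabla g(y),v\rangle-|v|^2/2$ for all $v$.

\paragraph{Running the Diffusion:} Run the diffusion of Proposition~\ref{pr:lang} for this $\psi$, from $\Xi_0=S(K)+\sqrt\theta G$. Let $\sigma_t$ be the law of $\Xi_t$, and let $\sigma_t^K$ be its law given $K$. For every density $\sigma$,
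\[
\F(\sigma)=D(\sigma\|\rho_\theta)+\int(g-\psi)\,\sigma\ge0 .
\]
Since $\sigma_0=\rho_\theta$, Proposition~\ref{pr:lang} and \eqref{eq:sandwich} give $\F(\sigma_t)\le\F(\sigma_0)\le J(\theta)/(2\Lambda-2)\le d/\Lambda$. For $t\le T$ we obtain, using the Cauchy--Schwarz inequality for the first bound and \eqref{eq:sandwich} for the second,
\begin{equation}\label{eq:near}
\mathcal W_2(\sigma_t,\rho_\theta)^2\le Td/\Lambda,\qquad\E|\nabla\psi(\Xi_t)|^2\le\Bigl(\frac\Lambda{\Lambda-1}\Bigr)^2J(\theta).
\end{equation}
Next, $\E\F(\sigma_0^K)=\F(\sigma_0)+I(K;\Xi_0)\le d/\Lambda+n\log k\le2d$. Applying Proposition~\ref{pr:lang} given $K$, we find a time $t\in(0,T]$ with $\E\I(\sigma_t^K)\le2d/T$. Fix this $t$. By the triangle inequality in $L^2$, \eqref{eq:near}, and \eqref{eq:consts2},
\begin{equation}\label{eq:fisher}
\E J(\sigma_t^K)\le\Bigl(\sqrt{2d/T}+\frac\Lambda{\Lambda-1}\sqrt{J(\theta)}\Bigr)^2\le J(\theta)+\Delta d .
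\end{equation}

\paragraph{Bounding the Information in the Starting Point:} Given $\Xi_t$, draw $\Xi^\circ\sim\rho_\theta$ by an optimal coupling, so that $\E|\Xi^\circ-\Xi_t|^2\le Td/\Lambda$. Put
\[
B=\Xi^\circ+\sqrt\Delta G',\qquad B^+=B+\sqrt\Delta G''.
\]
By Proposition~\ref{pr:gauss}(b) and \eqref{eq:consts2}, replacing $\Xi^\circ$ by $\Xi_t$ changes each of $h(B|K)$ and $h(B^+|K)$ by at most $\Delta^2d/4$. Proposition~\ref{pr:gauss}(a), with \eqref{eq:fisher} and \eqref{eq:theta}, thus gives
\[
h(B^+|K)-h(B|K)\le\tfrac\Delta2\bigl(J(\theta)+\Delta d\bigr)+\tfrac12\Delta^2d,\qquad h(B^+)-h(B)\ge\tfrac\Delta2\bigl(J(\theta)-2\Delta d\bigr).
\]
Subtracting, we get $I(K;B)-I(K;B^+)\le2\Delta^2d$.

Let $V'$ be $V$ followed by the embedding $a\mapsto be_a$ and Gaussian noise of variance $\theta+\Delta$. Then $B$ has the law $p=QV'^{\,n}$. Given $B$, and independently of everything else, draw the input $X^n$ and the $V$-output $A^n$ from their posterior under this cascade. Then $(X^n,A^n,B)$ has the law of the cascade, and $K-B-(X^n,B^+)$ is a Markov chain. Hence
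\[
I(K;B|X^n)-I(K;B^+|X^n)=I(K;B)-I(K;B^+,X^n)-I(K;X^n|B)\le2\Delta^2d,
\]
where $I(K;X^n|B)=0$. Given $X^n$, Proposition~\ref{pr:gauss}(c) applies to $B$. Since $1-e^{-\Delta/C_b}\ge\Delta/(2C_b)$, we conclude that
\begin{equation}\label{eq:pen}
I(K;B|X^n)\le4C_b\Delta d .
\end{equation}

Let $\nu_K$ be the law of $B$ given $K$. Let $\Gamma$ be as in Lemma~\ref{le:single}, and let $F$ be the indicator of the event
\[
\bigl\{B\in\Gamma,\ (d\nu_K/dp)(B)>M\bigr\}.
\]
Let $\tilde P$ be the law of $(X^n,B)$ given $F=1$ and a value of $K$. Then $D(\tilde P_B\|p)\ge nR_0$. The conditioning does not change the law of $X^n$ given $B$, so $D(\tilde P_X\|Q)\le D(\tilde P_B\|p)$ by data processing. By Lemma~\ref{le:single}, the first condition in \eqref{eq:hyp} must fail. Averaged over all values of $(K,F)$, the divergence in that condition equals $I(K,F;B|X^n)$. Therefore
\[
n\beta\,\Prob[F=1]\le I(K,F;B|X^n)\le4C_b\Delta d+\log2 .
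\]
With \eqref{eq:consts} and $p(\Gamma^c)\le e^{-n\epsilon}$, this gives
\begin{equation}\label{eq:tail}
\Prob\bigl[(d\nu_K/dp)(B)>M\bigr]\le\tau/4+o(1).
\end{equation}

\paragraph{Describing the Components:} Replace the Brownian motion on $[0,t]$ by its piecewise linear interpolation with $m$ equal steps. The endpoint of the resulting solution is $\Phi_K(\omega)$, where $\omega$ is a standard Gaussian vector in $\reals^{(m+1)d}$ that is independent of $K$. It consists of $G$ and the normalized increments. Gr\"onwall's inequality gives
\[
\|\Phi_K(\omega)-\Xi_t\|_{L^2}\le\Lambda Te^{\Lambda T}\sqrt{Td/m},
\]
and shows that each $\Phi_K$ is Lipschitz with constant $L=e^{\Lambda T}\sqrt{2+2T}$. Choose the constant $m$ so that the displayed error is at most $\sqrt d$.

Each of the $d$ coordinates of $\Phi_K$ has Gaussian Dirichlet energy at most $L^2$, and its Hermite component of degree $j$ contributes $j$ times its squared norm to this energy. So truncating the Hermite expansion of $\Phi_K$ at the constant degree $\lceil L^2\rceil$ causes an $L^2$ error of at most $\sqrt d$. By \eqref{eq:sandwich}, $|\nabla\psi(y)|\le2|\nabla g(y)|\le2(|y|+b\sqrt n)$. Gr\"onwall's inequality then gives $\|\Phi_K\|_{L^2}=O(\sqrt n)$, uniformly in $K$.

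The $\reals^d$-valued polynomials in $\omega$ of degree at most $\lceil L^2\rceil$ form a Hilbert space whose dimension is polynomial in $n$. Its ball of radius $n$ therefore has a $1$-net $\mathcal P$ of size at most $\exp(n^c)$, for a constant $c$. This net does not depend on $Q$. For large $n$ we can choose $\Psi_K\in\mathcal P$ with $\|\Psi_K(\omega)-\Xi_t\|_{L^2}\le3\sqrt d$. Passing from $\Xi_t$ through $\Xi^\circ$ and $B$ to $S(A^n)$, we get
\[
\|\Psi_K(\omega)-S(A^n)\|_{L^2}\le3\sqrt d+\sqrt d+\sqrt d+\sqrt{2d}\le7\sqrt d .
\]
Round each block of $\Psi_K(\omega)$ to the nearest point $be_a$, and let $q_K$ be the law of the resulting sequence given $K$. A block that is rounded to a letter other than $A_i$ is at squared distance at least $b^2/2$ from $be_{A_i}$. So the expected fraction of such blocks is at most $98k/b^2\le\tau/2$.

\paragraph{Sampling the Components:} For PMFs on $\A^n$, let $\bar d$ be the smallest expected normalized Hamming distance over all couplings. It is a jointly convex metric, and $\bar d\le\frac12\|\cdot\|_1$. Let $p_K$ be the law of $A^n$ given $K$. We have just shown that $\E\,\bar d(p_K,q_K)\le\tau/2$. The law $p_K$ is obtained from $\nu_K$ through a fixed channel, which takes $p$ to $QV^n$. For IID copies $K_1,\dots,K_N$ of $K$, Proposition~\ref{pr:soft} and \eqref{eq:tail} therefore give
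\[
\E\,\bar d\Bigl(QV^n,\frac1N\sum_jq_{K_j}\Bigr)\le\frac12\,\E\Bigl\|p-\frac1N\sum_j\nu_{K_j}\Bigr\|_1+\frac\tau2\le\frac{3\tau}4+o(1).
\]
So some mixture $\bar q=\frac1N\sum_jq_{K_j}$ can be coupled to $QV^n$ as a pair $(\bar A^n,A^n)$ that differs in at most $n\tau$ places on average.

Let $\Theta$ be the channel on $\A$ that replaces its input by a uniform letter with probability $\tau$. By data processing and \eqref{eq:consts},
\[
D(QV^n\|\bar q\,\Theta^n)\le D(P_{\bar A^nA^n}\|\bar q\times\Theta^n)\le-\E\log\Theta^n(A^n|\bar A^n)\le n\kappa .
\]
The PMF $\bar q\,\Theta^n$ is determined by $N$ elements of $\mathcal P$. Let $\mathcal N$ be the set of all PMFs that arise in this way from $N$ elements of $\mathcal P$. \qed

\section{A Proof of Lemma~\ref{le:fine}}\label{app:fine}

Let $p=\hat QV^n$, and let $\Gamma$ be as in Lemma~\ref{le:single} for $\hat Q$ and $V'=V$. Put
\[
\Gamma_0=\{\va\in\Gamma:\ p(\va)\ge e^{-n\epsilon}k^{-n}\},
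\]
so that $p(\Gamma_0^c)\le2e^{-n\epsilon}$. Let $X^n\sim\hat Q$, let $A^n$ be the output of $V^n$, and obtain $Z^n$ from $A^n$ by passing the letters in $\X$ through $W_\Z$. Norms of functions refer to the laws of $A^n$ and $Z^n$. For functions $f$ supported on $\Gamma_0$ define
\[
\opT f=\E[f(A^n)|Z^n],\qquad\opH f=\opT^*\opT f=1_{\Gamma_0}\,\E[\opT f|A^n].
\]
Both operators preserve nonnegativity and are contractions in $L^1$ and $L^2$. The operator $\opH$ is self-adjoint and positive semidefinite.

\paragraph{Small Sets Expand:} Given $X_i=x$, the support of $(A_i,Z_i)$ is connected, because the letter $A_i=x$ is joined to every possible $Z_i$. So Proposition~\ref{pr:hyper} applies given $X^n$, with a constant $\gamma$ that depends only on $W_\Z$ and $\alpha$.

Let $\mathcal E\subseteq\Gamma_0$ satisfy $0<p(\mathcal E)<1/M$. Let $\pi$ be the probability of the event $\{A^n\in\mathcal E,\ V^n(\mathcal E|X^n)\ge e^{-n\beta}\}$. By Jensen's inequality and Proposition~\ref{pr:hyper},
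\[
\|\opT1_{\mathcal E}\|_2^2\le\E\bigl[\Prob[A^n\in\mathcal E|Z^n,X^n]^2\bigr]\le\E\bigl[V^n(\mathcal E|X^n)^{1+\gamma}\bigr]\le e^{-n\gamma\beta}p(\mathcal E)+\pi .
\]
Suppose that $\pi\ge e^{-n\beta}p(\mathcal E)$, and let $\tilde P$ be the law of $(X^n,A^n)$ conditioned on the event. Given $X^n=\vx$, it is $V^n(\cdot|\vx)$ conditioned on $\mathcal E$, so the first condition in \eqref{eq:hyp} holds. Also,
\[
D(\tilde P_X\|\hat Q)\le\log\frac1\pi\le\log\frac1{p(\mathcal E)}+n\beta,\qquad D(\tilde P_A\|p)\ge\log\frac1{p(\mathcal E)}>nR_0 .
\]
So the second condition holds too, and Lemma~\ref{le:single} is contradicted. Hence $\pi<e^{-n\beta}p(\mathcal E)$, and
\begin{equation}\label{eq:sse}
\|\opT1_{\mathcal E}\|_2^2\le2e^{-n\gamma\beta}p(\mathcal E).
\end{equation}

\paragraph{Smoothing by Iteration:} Let $f\ge0$ be supported on $\Gamma_0$ with $\|f\|_1\le1$. The part of $f$ where $f\le M$ has $L^2$ norm at most $\sqrt M$. Since $f\le e^{n\epsilon}k^n$, the rest splits into $O(n)$ level sets $\{2^jM<f\le2^{j+1}M\}$, each of probability less than $1/M$. Applying \eqref{eq:sse} to each of them gives, for large $n$,
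\[
\|\opH f\|_2\le\|\opT f\|_2\le\sqrt M+e^{-n\gamma\beta/4}\|f\|_2 .
\]
For $\va\in\Gamma_0$ let $f_\va=1_{\{\va\}}/p(\va)$. Then $\|f_\va\|_1=1$ and $\|f_\va\|_2\le(ke^\epsilon)^{n/2}$. Iterating the last bound $m=\lceil2(\epsilon+\log k)/(\gamma\beta)\rceil$ times yields
\begin{equation}\label{eq:smooth}
\|\opH^mf_\va\|_2\le2\sqrt M+1\le3\sqrt M .
\end{equation}

\paragraph{The Partition:} Choose $\kappa>0$ with $\sqrt\kappa<\min\{\epsilon/(2m),\eta/4\}$. Let $D(QV^n\|p)\le n\kappa$. Let $f_Q$ be the density of $QV^n$ with respect to $p$, set to zero outside $\Gamma_0$ and wherever it exceeds $e^{n\sqrt\kappa}$. The positive part of the log-density has expectation at most $n\kappa+1$ under $QV^n$. So the discarded mass is at most
\[
\frac{n\kappa+1}{n\sqrt\kappa}+2e^{n\sqrt\kappa-n\epsilon}=\sqrt\kappa+o(1).
\]
The function $\opH^mf_Q=\sum_\va f_Q(\va)p(\va)\,\opH^mf_\va$ is a convex combination of the functions $\opH^mf_\va$ and the zero function. Sample $N$ of them independently with these weights. By \eqref{eq:smooth}, their average has mean-square error at most $9M/N$. So some $N$-tuple has an average within $3e^{-n\epsilon/2}$ of $\opH^mf_Q$ in $L^2$. Label $Q$ by such a tuple. There are at most $(k^n+1)^N$ labels.

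Suppose that $Q$ and $Q'$ have the same label, and put $u=f_Q-f_{Q'}$. Then $\|u\|_2\le2e^{n\sqrt\kappa/2}$ and $\|\opH^mu\|_2\le6e^{-n\epsilon/2}$. Jensen's inequality for the spectral measure of $\opH$ gives
\[
\|\opT u\|_2^2=\langle u,\opH u\rangle\le\|u\|_2^{2-1/m}\,\|\opH^mu\|_2^{1/m}\le24\,e^{n\sqrt\kappa-n\epsilon/(2m)}=o(1).
\]
Apart from the discarded mass, $\opT f_Q$ is the density of $QW_\Z^n$ with respect to the law of $Z^n$. Hence, for large $n$,
\[
\|QW_\Z^n-Q'W_\Z^n\|_1\le\|\opT u\|_2+2\sqrt\kappa+o(1)\le\eta .\qquad\qed
\]

\end{document}
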